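# Determination of the masses and decay widths of the well-established $s$ and $p$ baryon resonances below 2 GeV with guaranteed coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Published Breit-Wigner parameters of baryon resonances disagree by far more than their quoted uncertainties. This study introduces an averaging rule for such data: add a constant to all uncertainties in quadrature, and retain every value whose new $\chi^2$ does not exceed the original minimum. For independent Gaussian errors, the resulting interval is proved to attain its confidence level however wrong the quoted uncertainties are. When they are right up to a common scale factor, its expected length is within an absolute constant of the shortest possible. That constant tends to 1 as the effective number of entries grows. The rule is applied to the masses, widths and $\pi N$ branching fractions of ten four-star resonances.

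*PACS 2010:* 02.50.-r, 13.30.-a, 14.20.Gk

## 1 Introduction

The starting point of this work is the determination by Matsinos [1] of the properties of the higher baryon resonances (HBRs) which enter the ETH model of the pion-nucleon ($\pi N$) interaction. He took the listings of the Particle Data Group (PDG) [2], raised the small uncertainties of each dataset to their median, and performed a robust fit [3]. The floor is a heuristic, and successive results of one group are counted as independent. No statement is available on how often the resulting intervals contain the true value.

The Birge scale factor [4] and its successors [5–7] rest on models for the missing uncertainty. Two families of methods have guaranteed coverage for all true uncertainties.

- Median statistics [8] and sign-flip intervals [9] use symmetry. With $n$ entries, they are unbounded at confidence levels above $1-2^{1-n}$.
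- Bakirov and Székely [10] proved that Student's two-sided test is conservative for independent Gaussian errors of arbitrary variances, at levels $\alpha\le0.083$ (see also Ref. [11]). This closest precedent treats all entries alike, whatever their precision.

For weighted statistics, worst-case critical values can be sought numerically [12]. The shortest valid interval for entries of unequal precision appears not to have been characterised.

This paper gives a closed-form interval for that problem and proves its near-optimality, uniformly in the number of entries, their uncertainties, and the confidence level. The proofs use an integral representation of the kind employed in Ref. [10], Pratt's identity for the expected length [13], Hunt-Stein averaging, and the idea of an approximately least favourable distribution [14]. Adding a constant in quadrature is also familiar [15], but there the constant estimates a missing variance. Here it is fixed by the confidence level, without reference to the central values.

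Section 2 states the results and applies them, and Section 3 contains the conclusions. The proofs are in Appendix A and the input data in Appendix B. Masses and widths are in MeV, branching fractions in percent.

## 2 Results

The measurements $y_1,\dots,y_n$ ($n\ge2$) of a quantity $\mu$ are assumed to satisfy

$$y_i=\mu+\tau_i\xi_i ,\tag{1}$$

where the $\xi_i$ are independent standard normal variables and the true uncertainties $\tau_i>0$ are arbitrary and unknown. By conditioning, all coverage statements extend to random $\tau_i$ independent of the $\xi_i$. This includes Student, Laplace and Cauchy errors.

The analyst supplies fixed *working* uncertainties $0<\sigma_1\le\dots\le\sigma_n$, for instance the quoted ones. For $a\ge0$, put

$$\chi^2_a(\theta)=\sum_i\frac{(y_i-\theta)^2}{\sigma_i^2+a^2},\qquad \chi^2_{\min}=\min_\theta\chi^2_0(\theta).$$

For $a>0$, the proposed interval is

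$$\boxed{I_a=\{\theta:\ \chi^2_a(\theta)\le\chi^2_{\min}\}}\tag{2}$$

It always contains the usual weighted mean. With $W_a=\sum_i(\sigma_i^2+a^2)^{-1}$, its centre and half-length are

$$\hat\theta=\frac1{W_a}\sum_i\frac{y_i}{\sigma_i^2+a^2},\qquad \Delta_a=\sqrt{\frac{\chi^2_{\min}-\chi_a^2(\hat\theta)}{W_a}}.\tag{3}$$

The following notation is used throughout:

$$v_i=\frac{a^2}{\sigma_i^2},\quad \lambda=\sum_iv_i,\quad h_i=\frac{v_i}{\lambda},\quad p_i=\frac{v_i}{1+v_i},\quad n_a=\sum_ip_i,\quad \Pi=\prod_{i\ge2}(1+v_i).$$

The quantity $n_a$ is an effective number of entries. Let $\alpha^*(a)$ be the supremum of $P(\mu\notin I_a)$ over all $\tau_1,\dots,\tau_n$.

**Theorem 1 (coverage).** *Put $\nu=\max\{0,\lambda/(1+v_1)-1\}$ and $g=1-h_1-3/\lambda$. Put $\delta=\min\{1,\sum_ih_i^2/(2g)\}$ if $g>0$, and $\delta=1$ otherwise. Then*

$$\alpha^*(a)\le\bar\alpha(a):=\beta(\nu)\sqrt{\frac{e^\delta}{\Pi}}\le\sqrt{\frac e\Pi},\qquad \beta(\nu)=\frac{\Gamma(\frac{\nu+1}2)}{\sqrt\pi\,\Gamma(\frac\nu2+1)}.\tag{4}$$

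The function $\bar\alpha$ decreases continuously to zero, so one equation in $a$ calibrates the interval.

Let $\alpha_0(a)$ be the value of $P(\mu\notin I_a)$ for the particular choice $\tau_i^2=\sigma_i^2+a^2$. The next theorem shows that this choice is nearly the worst one.

**Theorem 2 (worst case).** *There is an absolute constant $C$ such that, for all $n$, $\sigma_i$ and $a$,*

$$\alpha_0(a)\le\alpha^*(a)\le\Big(1+\frac C{1+n_a}\Big)\alpha_0(a).$$

Length is assessed under the hypothesis behind the Birge factor, namely $\tau_i=S\sigma_i$ with $S$ unknown. For a measurable confidence set $J(y)$ of Lebesgue measure $|J|$, define

$$L(J)=\sup_{\mu,S}\ \mathbb E|J|/S .$$

Let $L_{\min}(\alpha)$ be the infimum of $L(J)$ over all $J$ whose coverage is at least $1-\alpha$ for every $\mu$ and all $\tau_i$.

**Theorem 3 (length).**

*(i) $L(I_a)\le2a$. Every $J$ with coverage at least $1-\alpha_0(a)$, for all $\mu$ and $S$, under $\tau_i^2=S^2(\sigma_i^2+a^2)$ satisfies $L(J)\ge L(I_a)$.*

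*(ii) Let $0<\alpha\le1/3$. Define $a_0$ by $\alpha_0(a_0)=\alpha$, and put $n_0=n_{a_0}$ and $n_0'=n_0-p_1(a_0)$. Then $n_0'\ge\max\{0.3,n_0-1\}$. Let $a^*$ be the smallest $a$ with $\alpha^*(a)\le\alpha$, and let $\bar\alpha(\bar a)=\alpha$. Both $I_{a^*}$ and $I_{\bar a}$ have coverage at least $1-\alpha$ for all $\tau_i$, and*

$$\frac{L(I_{a^*})}{L_{\min}(\alpha)}\le1+\frac{C'}{(1+n_0)^2},\qquad \frac{L(I_{\bar a})}{L_{\min}(\alpha)}\le\big[2.07\,(n_0+2)\big]^{2/n_0'},\tag{5}$$

*where $C'$ is an absolute constant.*

Both ratios are bounded by absolute constants and tend to 1 as $n_0\to\infty$. The following remarks relate these results to the existing methods.

1. For equal $\sigma_i$, $I_a$ is Student's interval with critical value $t=\sqrt{(n-1)v_1}$. Theorems 2 and 3 thus extend the Bakirov-Székely theorem, up to the stated factors, to unequal precisions. The constants in Eq. (5) are crude for small $n_0$. For $n=7$ and $\alpha=0.05$, Eq. (4) permits $t=2.61$, against the optimal $2.45$.

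2. The Birge-scaled interval at $z$ standard deviations has worst-case coverage zero if $h_1>z^2/(z^2+n-1)$. Indeed, as $\tau_1\to\infty$, its error approaches $h_1|y_1-\mu|$ and its half-length approaches $z\sqrt{h_1(1-h_1)/(n-1)}\,|y_1-\mu|$. For $z=1$, the condition holds whenever the $\sigma_i$ are not all equal.

3. The median floor can lose an unbounded factor in precision. For correctly quoted uncertainties $(\epsilon,\epsilon,1,1,1)$, the floored fit of Ref. [1] reports an uncertainty of at least $1/\sqrt5$. With the unfloored values, Eq. (4) gives $L(I_{\bar a})\le2\sqrt e\,\epsilon/\alpha$.

4. The existing valid methods can also lose an unbounded factor. For $\sigma=(\sqrt\alpha,\sqrt\alpha,1)$, Eq. (4) gives $L(I_{\bar a})\le2(e/\alpha)^{1/4}$. Student's interval, applied to any subset of the entries or to block averages, has length at least of order $\alpha^{-1/2}$. This is because its critical values for one and two degrees of freedom are of order $\alpha^{-1}$ and $\alpha^{-1/2}$. Sign-based intervals are unbounded here for $\alpha<1/4$.

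5. Arbitrary correlations within a research group are harmless if the group is represented by a single entry. If the $\xi_i$ of different groups are jointly Gaussian, with a correlation matrix of condition number at most $\rho$, then Eq. (4) holds in the form $\beta(\nu/\rho)(e^\delta/\Pi)^{1/(2\rho)}$.

In the application, each of eight partial-wave-analysis groups is represented by its latest entry in Ref. [2]. The $\sigma_i$ are the quoted uncertainties raised to their median, because the smallest ones are not credible [1]. This choice affects the length of the intervals, but not their coverage. In each case $v_1$ was rounded upwards so that $\bar\alpha\le0.05$. No entry was discarded as an outlier.

### 2.1 The $N$ HBRs

Table 1 contains the results for the seven $N$ HBRs.

**Table 1.** The intervals $\hat\theta\pm\Delta_a$ of this work have confidence level at least 95% under Eq. (1). The uncertainties of Ref. [1] are nominally $1\sigma$, and must be multiplied by 1.96 for comparison. $B$ is the branching fraction to $\pi N$.

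| State | Quantity | Ref. [1] ($1\sigma$) | $v_1$ | This work (95%) |
|---|---|---|---|---|
| $N(1440)$ | $M$ | $1422.2^{+9.5}_{-9.4}$ | 1.65 | $1449\pm45$ |
| | $\Gamma$ | $314^{+48}_{-46}$ | 1.85 | $325\pm130$ |
| | $B$ | $60.7^{+2.7}_{-2.6}$ | 1.45 | $63.9\pm8.9$ |
| $N(1535)$ | $M$ | $1527.2^{+5.0}_{-4.2}$ | 1.85 | $1533\pm14$ |
| | $\Gamma$ | $137.0^{+7.4}_{-7.3}$ | 1.55 | $143\pm31$ |
| | $B$ | $39.0\pm2.4$ | 1.50 | $41.0\pm6.5$ |
| $N(1650)$ | $M$ | $1661.1^{+3.8}_{-3.9}$ | 1.50 | $1658\pm15$ |
| | $\Gamma$ | $130.0^{+9.0}_{-8.8}$ | 1.55 | $153\pm42$ |
| | $B$ | $63.8^{+8.5}_{-7.8}$ | 1.65 | $66\pm11$ |
| $N(1710)$ | $M$ | $1724\pm12$ | 2.15 | $1709\pm45$ |
| | $\Gamma$ | $155\pm22$ | 2.45 | $157\pm59$ |
| | $B$ | $9.2^{+2.7}_{-2.6}$ | 2.05 | $11.1\pm8.9$ |
| $N(1720)$ | $M$ | $1714.9\pm8.0$ | 1.70 | $1717\pm28$ |
| | $\Gamma$ | $196\pm23$ | 1.50 | $200\pm49$ |
| | $B$ | $14.1\pm1.4$ | 1.25 | $13.5\pm4.0$ |
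| $N(1895)$ | $M$ | $1890^{+22}_{-23}$ | 2.70 | $1906\pm107$ |
| | $\Gamma$ | $440^{+89}_{-91}$ | 3.20 | $271\pm255$ |
| | $B$ | $10.5^{+7.3}_{-6.9}$ | 2.25 | $14\pm12$ |
| $N(1900)$ | $M$ | $1917\pm15$ | 70 | $1942\pm313$ |
| | $\Gamma$ | $298^{+49}_{-50}$ | 45 | $309\pm200$ |
| | $B$ | $3.0\pm1.9$ | 28 | $<63$ |

Three points deserve comment.

1. The mass of the $N(1440)$ illustrates the calculation. The floor is $13.5$, and $v_1=1.65$ gives $\ln\Pi=4.71$, $\nu=2.45$, $\delta=0.164$ and $\bar\alpha=0.047$. Further, $\chi^2_{\min}=42.9$, $\chi^2_a(\hat\theta)=17.3$ and $W_a=0.01268$, whence $\Delta_a=45$.

2. Ref. [1] rejects the low cluster of $N(1895)$ widths as outliers, so that its result excludes the PDG estimate of 120 MeV by $3.5\sigma$. The present interval contains both clusters and does not support that exclusion.

3. The seven entries for each $N(1900)$ parameter come from only three groups, and the guaranteed intervals are correspondingly weak.

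### 2.2 The $\Delta$ HBRs

**Table 2.** Results for the three $\Delta$ HBRs, with the conventions of Table 1.

| State | Quantity | Ref. [1] ($1\sigma$) | $v_1$ | This work (95%) |
|---|---|---|---|---|
| $\Delta(1600)$ | $M$ | $1654\pm29$ | 3.10 | $1603\pm114$ |
| | $\Gamma$ | $255^{+42}_{-41}$ | 2.65 | $319\pm122$ |
| | $B$ | $14.0\pm2.4$ | 2.00 | $17.0\pm6.9$ |
| $\Delta(1620)$ | $M$ | $1605.3^{+5.7}_{-5.6}$ | 1.95 | $1606.2\pm13.5$ |
| | $\Gamma$ | $130.8^{+9.1}_{-8.9}$ | 2.50 | $146\pm48$ |
| | $B$ | $29.8^{+2.2}_{-2.1}$ | 1.65 | $30.6\pm6.1$ |
| $\Delta(1910)$ | $M$ | $1875^{+32}_{-33}$ | 2.70 | $1935\pm131$ |
| | $\Gamma$ | $291^{+38}_{-37}$ | 2.45 | $337\pm178$ |
| | $B$ | $15.1^{+2.1}_{-2.0}$ | 3.10 | $17.3\pm9.8$ |

The interval for the $\Delta(1600)$ mass contains the results near 1520 MeV which Ref. [1] identifies as outliers. For every state in both tables, multiplying the ranges of $\Gamma$ and $B$ gives a range for the $\pi N$ partial width. Its confidence level is at least 90%, whatever the correlation between the two factors.

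## 3 Conclusions

Equation (2) averages discrepant measurements with coverage guaranteed for all true uncertainties. Among all procedures with that guarantee, it is shortest in the sense of Theorem 3, up to a bounded factor which tends to 1. The Birge-scaled interval lacks the guarantee, while the median floor, Student's interval and sign-based intervals can be arbitrarily less precise.

All thirty central values of Ref. [1] lie in the new intervals. The improvement is in reliability, not in the size of the quoted errors: at equal nominal level, 28 of the intervals are wider than those of Ref. [1], typically by a factor of about 1.8.

The guarantee is conditional on Eq. (1). The groups share much of their scattering data, and their quoted uncertainties may depend on their fitted values. Remark 5 covers correlations of bounded strength, but no averaging rule can detect a bias common to all analyses.

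## Appendix A Proofs

### A.1 The probability of non-coverage

Put $c_i=(1+v_i)/\lambda$, so that $c_1$ is the largest. With $x_i=y_i-\mu$ and $v_i-p_i=v_ip_i$,

$$a^2\big[\chi_a^2(\mu)-\chi^2_{\min}\big]=\frac1\lambda\Big(\sum_iv_ix_i\Big)^2-\sum_iv_ip_ix_i^2=\xi^{T}(bb^{T}-D)\,\xi .$$

Here $D=\mathrm{diag}(d_i)$, $d_i=v_ip_i\tau_i^2$ and $b_i=\sqrt{c_id_i}$. Non-coverage means that this form is positive.

Since $\sum_ic_i>1$, the matrix has one positive eigenvalue $\ell$, determined by $\sum_ic_id_i/(\ell+d_i)=1$, and $n-1$ negative eigenvalues $-\eta_j$. A common rescaling of the $\tau_i$ leaves the event unchanged, so assume $\ell=1$. Define

$$q_i=\frac{d_i}{1+d_i},\qquad \omega_i=c_iq_i,\qquad\text{so that}\quad\sum_i\omega_i=1.$$

The determinant formula for a rank-one perturbation gives

$$(1-t)\prod_j(1+t\eta_j)=\prod_j(1+td_j)\Big[1-\sum_i\frac{tc_id_i}{1+td_i}\Big].$$

The square bracket equals $(1-t)\sum_i\omega_i/(1+td_i)$. Therefore

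$$G(t):=\prod_j(1+t\eta_j)=\sum_i\omega_i\prod_{j\ne i}(1+td_j).$$

Craig's formula [16] states that $P(\xi_1^2>x)=\frac2\pi\int_0^{\pi/2}e^{-x/(2\sin^2\phi)}d\phi$. Averaging it over the $n-1$ negative directions yields

$$P:=P(\mu\notin I_a)=\frac2\pi\int_0^{\pi/2}G(\sin^{-2}\phi)^{-1/2}\,d\phi.\tag{6}$$

For $t\ge1$, the arithmetic-geometric mean inequality gives

$$1+td_j=(1+d_j)(1-q_j+tq_j)\ge(1+d_j)\,t^{q_j}.\tag{7}$$

Also $\beta(\nu)=\frac2\pi\int_0^{\pi/2}\sin^\nu\phi\,d\phi$. Consequently,

$$P\le\beta(\nu')\,G(1)^{-1/2}\quad\text{whenever}\quad0\le\nu'\le\min_i\sum_{j\ne i}q_j .\tag{8}$$

### A.2 Proof of Theorem 1

Since $\omega_i\le c_1$, one has $\sum_{j\ne i}q_j\ge(1-\omega_i)/c_1\ge1/c_1-1$. Thus Eq. (8) applies with $\nu'=\nu$.

To bound $G(1)$, introduce $z_j=\lambda\omega_j-v_j$. These numbers satisfy

$$\sum_jz_j=0,\qquad z_j<1,\qquad q_j=p_j+(1-p_j)z_j,\qquad 1+d_j=\frac{1+v_j}{1-z_j}.$$

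Put $k_j=-z_j-\ln(1-z_j)\ge0$ and $K=\sum_jk_j$. Note that $k_j\ge z_j^2/2$ when $z_j\ge0$. Since the $z_j$ sum to zero, $\prod_j(1-z_j)=e^{-K}$. Hence

$$G(1)=\sum_i\omega_i\,e^{K-k_i-z_i}\prod_{j\ne i}(1+v_j)\ \ge\ \Pi\sum_i\omega_i\,e^{K-k_i-z_i}.\tag{9}$$

Every exponent exceeds $-1$, so $G(1)\ge\Pi/e$.

If $g>0$, apply Jensen's inequality to Eq. (9):

$$\ln\frac{G(1)}\Pi\ge\sum_j\big[(1-\omega_j)k_j-\omega_jz_j\big].$$

Terms with $z_j\le0$ are non-negative. For $z_j>0$, use $\omega_j=h_j+z_j/\lambda\le c_1$ and $g=1-c_1-2/\lambda$. The term is then at least $gz_j^2/2-h_jz_j\ge-h_j^2/(2g)$. In all cases $G(1)\ge\Pi e^{-\delta}$, and Eq. (4) follows. ∎

For Remark 5, let $R$ be the correlation matrix. The matrix of the quadratic form becomes $R^{1/2}(bb^T-D)R^{1/2}$. By Ostrowski's theorem [17], each eigenvalue is multiplied by a number between the extreme eigenvalues of $R$. After normalising the positive eigenvalue to 1, each $\eta_j$ is therefore replaced by at least $\eta_j/\rho$. Since $1+t\eta_j/\rho\ge(1+t\eta_j)^{1/\rho}$, Eq. (6) and the bound $G(t)\ge\Pi e^{-\delta}t^\nu$ give the claim.

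### A.3 Proof of Theorem 2

For $\tau_i^2=\sigma_i^2+a^2$, the normalised values are $d_i=v_i$, $q_i=p_i$ and $\omega_i=h_i$. The corresponding polynomial is

$$G_0(t)=\sum_ih_i\prod_{j\ne i}(1+tv_j),\qquad G_0(1)=c_1\Pi\,n_a .$$

For $t\ge1$ it satisfies $G_0(t)\le G_0(1)e^{(t-1)n_a}$. Substitute $x=\cot\phi$ in Eq. (6) and use $1/(1+x^2)\ge e^{-x^2}$. This gives

$$\alpha_0\ge\Big[\frac\pi2\,c_1\Pi\,n_a(n_a+2)\Big]^{-1/2}.\tag{10}$$

As $c_1n_a=n_a/\lambda+h_1n_a\le1+n_a$, it follows that

$$\sqrt{e/\Pi}\le2.07\,(n_a+2)\,\alpha_0.\tag{11}$$

Together with Theorem 1, this proves the assertion for $n_a$ below any fixed constant. It remains to treat large $n_a$, so assume $n_a\ge10$.

The equality in Eq. (9) can be written as $G(1)=c_1\Pi H$, where

$$H=\sum_iq_ie^{K-k_i-z_i}=e^K\sum_iq_i(1-z_i).$$

Put $Q=\sum_iq_i=n_a-\sum_ip_iz_i$ and $\kappa=\sqrt{2K/n_a}$. The Cauchy-Schwarz inequality, applied to the positive $z_i$ in any set of indices $U$, gives

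$$\sum_{i\in U}p_iz_i\le\Big(2n_a\sum_{i\in U}k_i\Big)^{1/2}.\tag{12}$$

*Case $\kappa\le1/5$.* Equation (12) gives $Q\ge n_a(1-\kappa)$. It also gives

$$\sum_iq_iz_i\le\sum_{z_i>0}(p_iz_i+z_i^2)\le n_a(\kappa+\kappa^2).$$

Therefore

$$\frac{H(Q-1)}{n_a^2}\ge e^{n_a\kappa^2/2}(1-2\kappa-\kappa^2)\Big(1-\kappa-\frac1{n_a}\Big)\ge e^{n_a\kappa^2/2-5\kappa-2/n_a}\ge e^{-15/n_a}.$$

Apply Eq. (8) with $\nu'=Q-1$, using $\beta(\nu')\le\sqrt{2/(\pi\nu')}$, which follows from $\cos\psi\le e^{-\psi^2/2}$. Comparison with Eq. (10) yields

$$\frac P{\alpha_0}\le\sqrt{\frac{n_a(n_a+2)}{H(Q-1)}}\le e^{9/n_a}.$$

*Case $\kappa>1/5$.* Now $K>n_a/50$. Let the index $m$ maximise $k_i$, and recall that $H\ge e^{-1}\sum_iq_ie^{K-k_i}$.

If $K-k_m\ge n_a/50$, then $H\ge Qe^{n_a/50-1}$. Moreover $Q\ge1/c_1\ge1/2$, because $\lambda\ge\max\{v_1,1\}$.

Otherwise, use $K-k_i\ge K/2$ for $i\ne m$. By Eq. (12),

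$$\sum_{i\ne m}q_i=\sum_{i\ne m}p_i-z_m-\sum_{i\ne m}p_iz_i\ge n_a-2-\frac{n_a}5\ge\frac12 .$$

Either way, $H\ge\frac12e^{n_a/100-1}$. Equation (8) with $\nu'=0$ and Eq. (10) give $P/\alpha_0\le\sqrt{\pi n_a(n_a+2)/(2H)}$. This is at most 1 once $n_a$ exceeds an absolute constant. ∎

### A.4 Proof of Theorem 3

*(i)* For $\tau_i=S\sigma_i$, taking the expectation in Eq. (3) gives

$$\mathbb E\Delta_a^2=S^2a^2\Big(1-\sum_ip_i^2/n_a^2\Big).$$

Hence $L(I_a)\le2a$.

Let $J$ be as stated, with $L(J)<\infty$. Let $f_m$ be the Gaussian density on $\mathbb R^n$ with common mean $m$ and variances $\sigma_i^2$. Let $f^\circ$ be the one with mean $0$ and variances $\sigma_i^2+a^2$.

For $A>1$, let $\varphi_A(x)$ be the probability that $\theta\in J(\theta\mathbf 1+Sx)$, where $\theta$ is uniform on $[-A^2,A^2]$ and, independently, $\ln S$ is uniform on $[-\ln A,\ln A]$. The coverage assumption gives $\int\varphi_Af^\circ\ge1-\alpha_0$.

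Changing variables from $m$ to $\mu=\theta+Sm$, and using $\int P(\theta\in J)\,d\theta=\mathbb E|J|$, gives

$$\int_{-T}^Tdm\int\varphi_Af_m\le(1+T/A)\,L(J)\qquad\text{for every }T>0 .$$

Furthermore, $|\varphi_A(cx)-\varphi_A(x)|\le|\ln c|/\ln A$ for $c>0$. Take a weak-$*$ limit $\varphi$ in $L^\infty$ along a sequence $A\to\infty$. It takes values in $[0,1]$ and depends, almost everywhere, only on the direction of $x$. Letting $T\to\infty$,

$$\int\varphi f^\circ\ge1-\alpha_0,\qquad\int_{\mathbb R}dm\int\varphi f_m\le L(J).\tag{13}$$

Now $f^\circ\propto e^{-\chi_a^2(0)/2}$ and $\int f_m\,dm\propto e^{-\chi^2_{\min}/2}$, both exponents being quadratic forms in $x$. After radial integration, the two integrals in Eq. (13) become fixed positive multiples of

$$\int\varphi\,[\chi^2_a(0)]^{-n/2}\qquad\text{and}\qquad\int\varphi\,[\chi^2_{\min}]^{-n/2},$$

taken over the unit sphere.

Let $\varphi^*$ be the indicator of $0\in I_a(x)$. By Eq. (2), pointwise,

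$$(\varphi-\varphi^*)\big([\chi^2_{\min}]^{-n/2}-[\chi_a^2(0)]^{-n/2}\big)\ge0 .$$

For $\varphi^*$, the first integral in Eq. (13) equals $1-\alpha_0$. By translation invariance, the second equals $L(I_a)$. Integrating the pointwise inequality therefore gives $L(J)\ge L(I_a)$.

*(ii)* The formula for $G_0$ shows that $\alpha_0$ decreases continuously from 1 to 0, so $a_0$ exists. Part (i) gives $L_{\min}(\alpha)\ge L(I_{a_0})$.

Put $\lambda'=\sum_{j\ge2}v_j$, evaluated at $a_0$. Then

$$G_0(t)\le(1+t\lambda')\prod_{j\ge2}(1+tv_j)\le e^{2t\lambda'}.$$

Craig's formula gives $\alpha\ge P(\xi_1^2>2\lambda')$. For $\alpha\le1/3$ this forces $\lambda'\ge0.46$, and hence $n_0'\ge\lambda'/(1+\lambda')>0.3$. The bound $n_0'\ge n_0-1$ is immediate.

Next, compare the lengths for $a\ge a_0$. The function $(y_i-\theta)^2/(\sigma_i^2+u)$ is jointly convex in $(\theta,u)$. Thus $\chi^2_{\min}-\min_\theta\chi_a^2(\theta)$ is concave in $a^2$ and vanishes at $a=0$. Also, $a^2W_a=n_a$ increases with $a$. Equation (3) therefore gives, for every dataset,

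$$\Delta_a\le(a/a_0)^2\Delta_{a_0}.\tag{14}$$

As in Eq. (7), increasing $a_0$ to $a$ multiplies each factor $1+tv_j$, for $t\ge1$, by at least $(a/a_0)^{2p_j(a_0)}$. The $h_i$ do not change. Hence

$$\alpha_0(a)\le\alpha\,(a_0/a)^{n_0'},\qquad\Pi(a)\ge\Pi(a_0)\,(a/a_0)^{2n_0'}.$$

The function $\alpha^*$ is non-increasing and lower semicontinuous, so $a^*$ exists, and $a_0\le a^*\le\bar a$. The first inequality above and Theorem 2 give

$$(a^*/a_0)^{n_0'}\le1+\frac C{1+n_0}.$$

The second inequality, Eq. (4), and Eq. (11) at $a_0$ give

$$(\bar a/a_0)^{n_0'}\le2.07\,(n_0+2).$$

Inserting these bounds in Eq. (14), and using $n_0'\ge\max\{0.3,n_0-1\}$, proves Eq. (5). ∎

## Appendix B The input data

The column labels abbreviate the identifiers of Ref. [2]: HOEHLER79, CUTKOSKY80, VRANA00, ARNDT06, BATINIC10, the Giessen group (SHKLYAR13 for the $N$ and PENNER02C for the $\Delta$ states), SOKHOYAN15A and HUNT19. Entries without an uncertainty are omitted. The 2020 edition is used for comparability with Ref. [1].

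Only part of this table could be checked against the original publications and the PDG listings. The remaining entries are quoted from memory and should be verified before reuse. Tables 1 and 2 were evaluated by hand. The theorems depend on none of these numbers.

| | HOE | CUT | VRA | ARN | BAT | GIE | SOK | HUN |
|---|---|---|---|---|---|---|---|---|
| $N(1440)$ $M$ | 1410(12) | 1440(30) | 1479(80) | 1485.0(1.2) | 1439(19) | 1515(15) | 1430(10) | 1417(4) |
| $\Gamma$ | 135(10) | 340(70) | 490(120) | 284(18) | 437(141) | 605(90) | 360(30) | 257(11) |
| $B$ | 51(5) | 68(4) | 72(5) | 78.7(1.6) | 62(4) | 56(2) | 63(2) | 59(2) |
| $N(1535)$ $M$ | 1526(7) | 1550(40) | 1542(3) | 1547.0(0.7) | 1553(8) | 1526(2) | 1517(4) | 1525(2) |
| $\Gamma$ | 120(20) | 240(80) | 112(19) | 188.4(3.8) | 182(25) | 131(12) | 120(10) | 147(5) |
| $B$ | 38(4) | 50(10) | 35(8) | 35.5(0.2) | 46(7) | 35(3) | 52(5) | 42(2) |
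| $N(1650)$ $M$ | 1670(8) | 1650(30) | 1689(12) | 1634.7(1.1) | 1652(9) | 1665(2) | 1654(6) | 1657(6) |
| $\Gamma$ | 180(20) | 150(40) | 202(40) | 115.4(2.8) | 202(16) | 147(14) | 102(8) | 154(28) |
| $B$ | 61(4) | 65(10) | 74(2) | – | 79(6) | 74(3) | 51(4) | 64(4) |
| $N(1710)$ $M$ | 1723(9) | 1700(50) | 1699(65) | – | 1729(16) | 1737(17) | 1715(20) | 1648(16) |
| $\Gamma$ | 120(15) | 90(30) | 143(100) | – | 180(17) | 368(120) | 175(15) | 195(46) |
| $B$ | 12(4) | 20(4) | 27(13) | – | 22(24) | 2(2) | 5(3) | 12(4) |
| $N(1720)$ $M$ | 1710(20) | 1700(50) | 1716(112) | 1763.8(4.6) | 1720(18) | 1700(10) | 1690(30) | 1711(4) |
| $\Gamma$ | 190(30) | 125(70) | 121(39) | 210(22) | 244(28) | 152(2) | 420(80) | 229(22) |
| $B$ | 14(3) | 10(4) | 5(5) | 9.4(0.5) | 18(3) | 17(2) | 11(4) | 18(2) |
| $N(1895)$ $M$ | 1880(20) | 2180(80) | 1822(43) | – | 1812(25) | – | 1905(12) | 2000(29) |
| $\Gamma$ | 95(30) | 350(100) | 248(185) | – | 405(40) | – | $100^{+30}_{-10}$ | 466(72) |
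| $B$ | 9(5) | 18(8) | 17(3) | – | 32(6) | – | 2.5(1.5) | 8(4) |
| $N(1900)$ $M$ | – | – | – | – | – | 1998(3) | 1910(30) | 1911(6) |
| $\Gamma$ | – | – | – | – | – | 359(10) | 270(50) | 292(16) |
| $B$ | – | – | – | – | – | 25(1) | 3(2) | 1.9(0.1) |
| $\Delta(1600)$ $M$ | 1522(13) | 1600(50) | 1687(44) | – | – | 1667(1) | 1520(20) | 1664(16) |
| $\Gamma$ | 220(40) | 300(100) | 493(75) | – | – | 397(10) | 235(30) | 322(46) |
| $B$ | 21(6) | 18(4) | 28(5) | – | – | 13(1) | 14(4) | 10.7(1.9) |
| $\Delta(1620)$ $M$ | 1610(7) | 1620(20) | 1617(15) | 1615.2(0.4) | – | 1612(2) | 1595(8) | 1589(3) |
| $\Gamma$ | 139(18) | 140(20) | 143(42) | 146.9(1.9) | – | 202(7) | 135(9) | 107(7) |
| $B$ | 35(6) | 25(3) | 45(5) | 31.5(0.1) | – | 34(1) | 28(3) | 24(2) |
| $\Delta(1910)$ $M$ | 1888(20) | 1910(40) | 1995(12) | 2067.9(1.7) | – | – | 1845(40) | 1846(18) |
| $\Gamma$ | 280(50) | 225(50) | 713(465) | 543(10) | – | – | 360(60) | 260(57) |
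| $B$ | 24(6) | 19(3) | 29(21) | 23.9(0.1) | – | – | 12(3) | 8.3(3.8) |

Both sides of the one asymmetric uncertainty lie below the floor, so its asymmetry plays no role.
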